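# AUTOMORPHISM TOWERS OF HIGHER GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A higher group $G$ acts on itself by conjugation. Iterating the homomorphism $G \to \mathrm{Aut}(G)$, with colimits at limit ordinals, produces its *automorphism tower*. For ordinary groups, theorems of Thomas and Hamkins show that this tower always terminates. We prove the same for $n$-groups, for every finite $n$ and in every $\infty$-topos. This includes 2-groups, sheaves of groups on any small site, and stacks of $n$-groups.

More precisely, the tower of an arbitrary $\infty$-group terminates if and only if some stage has a truncated centre. We show that the truncation level of the centre never rises along the tower, and must fall while it is finite and the centre is non-trivial. For spaces, we also extend the classical bounds on the height.

## Contents

1. Introduction
2. Automorphism towers in an $\infty$-topos
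3. Centralizers
4. Termination

## 1. Introduction

The *automorphism tower* of a group $G$ is the transfinite sequence
$$G = G_0 \to G_1 \to \cdots \to G_\omega \to G_{\omega+1} \to \cdots$$
in which $G_{\alpha+1} = \mathrm{Aut}(G_\alpha)$, the maps are given by conjugation, and limit stages are colimits. It *terminates* if some $G_\alpha \to G_{\alpha+1}$ is invertible. The least such $\alpha$ is its *height*. The automorphism tower problem asks whether termination always occurs.

Wielandt [10] proved that a finite centreless group has finite height. Rae and Roseblade [6] and Hulse [3] treated certain infinite groups, and Thomas [7] proved termination for all centreless groups. Hamkins [2] completed the solution for ordinary groups by showing that every tower reaches a centreless stage.

The problem makes equal sense for an *$\infty$-group*, that is, a group object in spaces or in another $\infty$-topos. Such a group is an *$n$-group* if its underlying object is $(n-1)$-truncated. Automorphisms and centres of higher groups are described by Buchholtz, van Doorn, and Rijke [1]. The closest work on towers that we know of is that of Norrie [5], who considers iterated actors of crossed modules with trivial centre. That construction uses strict automorphisms. We have not found a treatment of the homotopy invariant problem, even for 2-groups. We solve it here for every finite $n$.

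4.1.3. **Theorem.** *For every $n \geq 1$, the automorphism tower of any $n$-group in any $\infty$-topos terminates.*

The classical proof relies on the fact that the centre is the kernel of $G \to \mathrm{Aut}(G)$. Once a stage is reached at which no further elements die, the centre is trivial. For a higher group, centrality is additional structure on an element, and that structure involves the whole group. The centre can therefore be non-trivial even when $G \to \mathrm{Aut}(G)$ is injective on all homotopy groups; see Example 2.3.3. At a limit stage, there is no reason for a central element, together with its structure, to come from an earlier stage.

We deal with this one degree at a time. If the centre of $G_\alpha$ is truncated, then in the top degree all later centres are detected by their restriction to the fixed group $G_\alpha$. Hamkins's closure argument can then be applied to the centralizers of $G_\alpha$, and it removes that degree. Repeating the process gives a criterion that also applies to untruncated groups.

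4.1.2. **Theorem.** *The automorphism tower of a group object in an $\infty$-topos terminates if and only if the centre of some stage is $m$-truncated for some finite $m$.*

We do not determine whether every untruncated $\infty$-group satisfies this criterion.

In §2 we construct the tower from universal fibrations. In §3 we prove the two properties of centralizers on which the argument rests. In §4 we prove termination and bound the height in the case of spaces.

## 2. Automorphism towers in an $\infty$-topos

Throughout, $\mathcal{X}$ is an $\infty$-topos in the sense of Lurie [4], with terminal object $1$ and internal mapping objects $\mathrm{Map}(A,Y)$. In §2.1 we collect what we need about truncated maps. In §2.2 we describe conjugation as the inclusion of a fibre, and in §2.3 we iterate it.

### 2.1. Truncated maps and connected objects.

A map is $(-2)$-truncated if it is an equivalence, and $k$-truncated if its diagonal is $(k-1)$-truncated. A pointed object $B$ is *connected* if $1 \to B$ is an effective epimorphism. The loop functor identifies pointed connected objects with group objects [4, 7.2.2.11]. Fibres of pointed maps are taken over the base point.

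2.1.1. *Recall.* We use the following standard facts from [4].

(a) Effective epimorphisms and monomorphisms form a pullback-stable orthogonal factorization system. Each object has only a set of subobjects.

(b) Filtered colimits commute with finite limits and with the truncation functor $\tau_{\leq 0}\colon \mathcal{X} \to \mathcal{X}$. For each $A$ there is a regular cardinal $\kappa$ such that $\mathrm{Map}(A,-)$ preserves $\kappa$-filtered colimits.

(c) The $k$-truncated maps are closed under composition and pullback, and under limits and filtered colimits of arrows. A map is $k$-truncated if its pullback along some effective epimorphism is.

(d) For $k \geq -1$, looping a $k$-truncated pointed map gives a $(k-1)$-truncated map. Hence such a map induces an equivalence on $\Omega^{k+2}$, and a $k$-truncated pointed object $Y$ has $\Omega^{k+1}Y \simeq 1$.

(e) For $k \geq 0$, an object $Y$ is $k$-truncated if and only if evaluation $Y^{S^{k+1}} \to Y$ is an equivalence. If $Y$ is pointed connected, or is a group object, this holds if and only if $\Omega^{k+1}Y \simeq 1$.

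Part (i) of the next lemma is the $\infty$-topos form of a special case of [9, 8.6.1].

2.1.2. **Lemma** (sections over a connected base). *Let $(B,b)$ be pointed connected and let $p \colon P \to B$ be a map. Write $\Gamma(p)$ for its object of sections and $\mathrm{ev}\colon \Gamma(p) \to P_b$ for evaluation at $b$.*

*(i) If $p$ is $k$-truncated, with $k \geq -1$, then $\mathrm{ev}$ is $(k-1)$-truncated.*

*(ii) If $U$ is a subobject of $P_b$ and the object $U$ is $k$-truncated, with $k \geq 0$, then the pullback of $\mathrm{ev}$ to $U$ is $(k-1)$-truncated.*

*Proof.* We prove (i) by induction on $k$, for all $\infty$-toposes at once. If $k = -1$, then $p$ is right orthogonal to the effective epimorphism $T \to T \times B$ for every $T$, so $\mathrm{ev}$ is an equivalence.

For $k \geq 0$, take two generalized elements $s, s' \colon T \to \Gamma(p)$. We must show that the map which $\mathrm{ev}$ induces on the object of paths from $s$ to $s'$ is $(k-2)$-truncated. The pointwise paths from $s$ to $s'$ form a $(k-1)$-truncated object over $T \times B$. The map in question is evaluation on its sections, computed in $\mathcal{X}/T$, so the inductive hypothesis applies.

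For (ii), let $P' \subset P$ be the image of $U \to P$. We claim that $P' \to B$ is $k$-truncated. Form the cotensor of $P'$ with $S^{k+1}$ in $\mathcal{X}/B$, with its evaluation map to $P'$. The sphere is connected and $U \to P'_b$ is a monomorphism. Hence the pullback of this evaluation map along $U \to P'$ is $U^{S^{k+1}} \to U$, which is an equivalence. Since $U \to P'$ is an effective epimorphism, the claim follows from 2.1.1(c) and (e).

By orthogonality, a section of $p$ whose value at $b$ lies in $U$ factors uniquely through $P'$. So $\mathrm{ev}$ and the evaluation map for $P' \to B$ have the same pullback to $U$. Now apply (i). □

2.1.3. **Corollary.** *Let $A$ be pointed connected. If $Y \to Z$ is $k$-truncated, with $k \geq -1$, then*
$$\mathrm{Map}(A,Y) \longrightarrow \mathrm{Map}(A,Z) \times_Z Y$$
*is $(k-1)$-truncated. If $Y$ is $0$-truncated, the inclusion of constant maps $Y \to \mathrm{Map}(A,Y)$ is an equivalence.*

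*Proof.* Put $T = \mathrm{Map}(A,Z)$ and apply Lemma 2.1.2(i) in $\mathcal{X}/T$ to the pullback of $Y \to Z$ along $T \times A \to Z$. For the second assertion, take $Z = 1$ and $k=0$. Evaluation $\mathrm{Map}(A,Y) \to Y$ is then a monomorphism, and the constant maps give it a section. □

### 2.2. The universal fibration.

For an object $X$, let $\mathrm{Aut}(X) \subset \mathrm{Map}(X,X)$ be the group object of self-equivalences. These are not required to preserve a base point.

2.2.1. **Definition.** Let $B\mathrm{Aut}(X)$ be the image of the point classifying $X$ in a sufficiently large object classifier [4, §6.1.6]. Its $T$-points are the objects over $T$ that are locally equivalent to $X$, and its loop object is $\mathrm{Aut}(X)$.

Write $X^+ \to B\mathrm{Aut}(X)$ for the universal such family. A $T$-point of $X^+$ is an object over $T$ locally equivalent to $X$, together with a section. There is a pullback square
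$$\begin{array}{ccc} X & \xrightarrow{\ i\ } & X^+ \\ \downarrow & & \downarrow \\ 1 & \longrightarrow & B\mathrm{Aut}(X) \end{array} \tag{2.2.2}$$
in which $i$ sends a generalized element $x$ to the pair $(X,x)$.

2.2.3. *Observation* (conjugation and the centre). Suppose that $X = BG$ is pointed connected. Then $i$ is an effective epimorphism, so $X^+$ is pointed connected. Its loop object is the group of pointed self-equivalences of $BG$, which is the automorphism group $\mathrm{Aut}(G)$ of the group object $G$. The homomorphism $\Omega i \colon G \to \mathrm{Aut}(G)$ is conjugation.

The *centre* of $G$ is $Z(G) := \Omega\mathrm{Aut}(BG)$, as in [1]. By 2.1.1(e), for $k \geq 0$ the centre is $(k-1)$-truncated exactly when $\mathrm{Aut}(BG)$ is $k$-truncated. For an ordinary group, $\pi_1\mathrm{Aut}(BG)$ is the usual centre and $\pi_0\mathrm{Aut}(BG)$ is the outer automorphism group.

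Both maps into $B\mathrm{Aut}(X)$ in (2.2.2) are effective epimorphisms. Hence $i$ is $k$-truncated if and only if $\mathrm{Aut}(X)$ is $k$-truncated. In particular, $i$ is an equivalence if and only if $\mathrm{Aut}(X) \simeq 1$.

2.2.4. **Lemma.** *Let $X$ be any object.*

*(i) The pointed map $\mathrm{Aut}(X) \to \mathrm{Map}(X,X^+)$ given by $e \mapsto ie$ is null.*

*(ii) For any $f \colon A \to X$ there is a fibre sequence*
$$\Omega_{if}\mathrm{Map}(A,X^+) \longrightarrow \mathrm{Map}(A,\mathrm{Aut}(X)) \xrightarrow{\ \mu\ } \mathrm{Map}(A,X),$$
*where the last object is pointed at $f$ and $\mu(e)(a) = e(a)(f(a))$. On constant maps, $\mu$ is given by $e \mapsto ef$.*

*Proof.* A path from $(X,x)$ to $(X,y)$ in $X^+$ consists of a self-equivalence $e$ of $X$ and a path $e(x) \simeq y$. Thus
$$X \times_{X^+} X \simeq \mathrm{Aut}(X) \times X,$$
with projections $(e,x) \mapsto x$ and $(e,x) \mapsto e(x)$. This gives a homotopy $i(x) \simeq i(e(x))$, natural in $(e,x)$ and trivial when $e$ is the identity. That proves (i).

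A loop at $if$ is a lift of $(f,f) \colon A \to X \times X$ to this pullback. Such a lift is a map $e \colon A \to \mathrm{Aut}(X)$ with a homotopy $\mu(e) \simeq f$. That proves (ii). □

### 2.3. The tower.

2.3.1. **Definition** (automorphism tower). For a pointed connected object $X = BG$, set
$$X_0 = X, \qquad X_{\alpha+1} = X_\alpha^+, \qquad X_\lambda = \operatorname*{colim}_{\alpha<\lambda} X_\alpha \quad (\lambda \text{ a limit ordinal}).$$
Write $i_{\alpha\beta}\colon X_\alpha \to X_\beta$ for the transition maps. Each $X_\alpha$ is pointed connected, and the groups $G_\alpha = \Omega X_\alpha$ form the *automorphism tower* of $G$.

Up to any given ordinal, this diagram is determined by $X$ up to equivalence. By Observation 2.2.3, the tower terminates precisely when $\mathrm{Aut}(X_\alpha) \simeq 1$ for some $\alpha$.

If $G$ is an $n$-group, then so is every $G_\alpha$, by Corollary 2.1.3 and 2.1.1(c). For $n=1$ we recover the usual tower of a group, or the tower of automorphism sheaves of a sheaf of groups.

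2.3.2. **Notation.** For $\alpha \leq \beta$, put
$$M(\alpha,\beta) := \mathrm{Map}(X_\alpha,X_\beta),$$
pointed at $i_{\alpha\beta}$. Its loop object is the *centralizer* of $G_\alpha$ in $G_\beta$. Let $R(\alpha,\beta)$ be the fibre of the restriction map
$$\mathrm{Aut}(X_\beta) \longrightarrow M(\alpha,\beta), \qquad e \mapsto e\, i_{\alpha\beta}.$$

2.3.3. **Example** (a 2-group of height $\omega+1$). We work in spaces. Let a group $\pi$ act faithfully on an abelian group $L$, and let $X(\pi,L)$ be the homotopy orbit space $K(L,2)_{h\pi}$. The standard computation of maps into a two-stage Postnikov system gives
$$\pi_2\mathrm{Aut}(X(\pi,L)) = H^0(\pi;L), \qquad \pi_1\mathrm{Aut}(X(\pi,L)) = H^1(\pi;L).$$
It identifies $\pi_2(i)$ with the coboundary $L \to Z^1(\pi;L)$. When $H^2(\pi;L) = 0$, it also identifies $\pi_1(i)$ with the inclusion of $\pi$ in its normalizer in $\mathrm{Aut}(L)$.

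Take $X = X(\{\pm1\},\mathbb{Z}) \simeq BO(2)$. Here $H^0 = H^2 = 0$ and $H^1 = \mathbb{Z}/2$. The map $i$ is an isomorphism on $\pi_1$, and on $\pi_2$ it is multiplication by $2$ on $\mathbb{Z}$. So $i$ is injective on all homotopy groups, although the centre is $\mathbb{Z}/2$.

Composing a section of $X \to B\pi$ with $i$ shows that the Postnikov invariant of $X^+$ vanishes. Thus $X^+ \simeq X$, and
$$X_\omega \simeq X(\{\pm1\},\mathbb{Z}[\tfrac12]), \qquad X_{\omega+1} \simeq X(\mathbb{Z}[\tfrac12]^\times,\mathbb{Z}[\tfrac12]).$$
For both of these modules all cohomology vanishes, since a central element acts by $-1$ and $2$ is invertible. It follows that $\mathrm{Aut}(X_\omega) \simeq \mathbb{Z}$ and $\mathrm{Aut}(X_{\omega+1}) \simeq 1$. The height is therefore $\omega+1$. The calculation parallels the classical one for the infinite dihedral group.

## 3. Centralizers

A basic lemma in the classical theory says that a centreless group has trivial centralizer at every stage of its tower; see [7]. This section proves a version at each truncation level. In §3.1 we vary the domain of $M(\alpha,\beta)$, and in §3.2 we vary its codomain.

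### 3.1. Restriction.

3.1.1. **Proposition.** *Let $k \geq 0$ and $\alpha \leq \gamma$, and suppose that $\Omega^{k+1}M(\alpha,\gamma) \simeq 1$. Then $\mathrm{Aut}(X_\gamma)$ is $k$-truncated and $\Omega^k R(\alpha,\gamma) \simeq 1$.*

*Proof.* Let $U_\alpha \subset M(\alpha,\gamma)$ be the image of the base point. It is pointed connected, so it is $k$-truncated by 2.1.1(e). For $\alpha \leq \beta \leq \gamma$, let $U_\beta \subset M(\beta,\gamma)$ be its preimage under restriction. We show by induction on $\beta$ that $U_\beta \to U_\alpha$ is $(k-1)$-truncated. This is clear for $\beta = \alpha$.

Suppose it holds for some $\beta < \gamma$. Then $U_\beta$ is $k$-truncated. Put $B = B\mathrm{Aut}(X_\beta)$, and let $p \colon P \to B$ be the internal mapping object in $\mathcal{X}/B$ from $X_{\beta+1}$ to $X_\gamma \times B$. By (2.2.2), the evaluation map $\Gamma(p) \to P_b$ is the restriction map
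$$M(\beta+1,\gamma) \longrightarrow M(\beta,\gamma).$$
Lemma 2.1.2(ii) shows that $U_{\beta+1} \to U_\beta$ is $(k-1)$-truncated, which gives the successor step. At a limit ordinal $\beta > \alpha$ we have $U_\beta \simeq \lim_{\alpha \leq \delta<\beta} U_\delta$, and 2.1.1(c) applies.

Taking $\beta = \gamma$, we find that the identity of $X_\gamma$ lies in a $k$-truncated subobject of $M(\gamma,\gamma)$. Hence $\Omega^{k+1}\mathrm{Aut}(X_\gamma) \simeq 1$, and the group object $\mathrm{Aut}(X_\gamma)$ is $k$-truncated.

Finally, $R(\alpha,\gamma)$ is a pointed subobject of the fibre of $U_\gamma \to U_\alpha$. It is therefore $(k-1)$-truncated, so $\Omega^kR(\alpha,\gamma) \simeq 1$. □

### 3.2. Persistence.

The hypothesis of Proposition 3.1.1 need only be checked for $\gamma = \alpha$.

3.2.1. **Proposition.** *Let $k \geq 0$. If $\mathrm{Aut}(X_\alpha)$ is $k$-truncated, then $\Omega^{k+1}M(\alpha,\gamma) \simeq 1$ for all $\gamma \geq \alpha$.*

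*Proof.* We use induction on $\gamma$. The case $\gamma = \alpha$ holds because $\mathrm{Aut}(X_\alpha) \to M(\alpha,\alpha)$ is a monomorphism.

**Successor stages.** Assume the conclusion for $\gamma$. By Lemma 2.2.4(ii), the object $\Omega^{k+1}M(\alpha,\gamma+1)$ is the fibre of
$$\Omega^k\mu \colon \mathrm{Map}(X_\alpha,\Omega^k\mathrm{Aut}(X_\gamma)) \longrightarrow \Omega^kM(\alpha,\gamma).$$
By Proposition 3.1.1, $\Omega^k\mathrm{Aut}(X_\gamma)$ is $0$-truncated. Corollary 2.1.3 then identifies the domain with the object of constant maps, on which $\mu$ is restriction along $i_{\alpha\gamma}$. So the fibre is $\Omega^kR(\alpha,\gamma)$. This is terminal, again by Proposition 3.1.1.

**Limit stages.** Let $\gamma > \alpha$ be a limit ordinal and assume the conclusion at all earlier stages. The functor $\mathrm{Map}(X_\alpha,-)$ need not preserve the colimit defining $X_\gamma$, so we use a different approximation to $M(\alpha,\gamma)$.

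For $\alpha \leq \delta < \gamma$, Proposition 3.1.1 shows that $\mathrm{Aut}(X_\delta)$ is $k$-truncated. By Observation 2.2.3, so is the map $i_{\delta,\delta+1}$. It follows from 2.1.1(c) that $i_{\beta\gamma}$ is $k$-truncated whenever $\alpha \leq \beta < \gamma$. Using evaluation at the base point of $X_\alpha$, form
$$Q_\beta := M(\alpha,\gamma) \times_{X_\gamma} X_\beta.$$
By Corollary 2.1.3, the pointed map $M(\alpha,\beta) \to Q_\beta$ is $(k-1)$-truncated. It therefore induces an equivalence on $\Omega^{k+1}$, and the inductive hypothesis gives $\Omega^{k+1}Q_\beta \simeq 1$. Since filtered colimits commute with finite limits,
$$\Omega^{k+1}M(\alpha,\gamma) \simeq \Omega^{k+1}\operatorname*{colim}_{\alpha \leq \beta<\gamma} Q_\beta \simeq \operatorname*{colim}_{\alpha \leq \beta<\gamma}\Omega^{k+1}Q_\beta \simeq 1. \qquad \square$$

Combining the two propositions gives the following.

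3.2.2. **Corollary.** *Let $k \geq 0$ and suppose that $\mathrm{Aut}(X_\alpha)$ is $k$-truncated. Then for every $\gamma \geq \alpha$, the object $\mathrm{Aut}(X_\gamma)$ is $k$-truncated and $\Omega^kR(\alpha,\gamma) \simeq 1$.* □

## 4. Termination

By Corollary 3.2.2, the truncation level of $\mathrm{Aut}(X_\alpha)$ cannot rise along the tower. In §4.1 we show that it falls, and deduce the main theorems. In §4.2 we estimate how long this takes.

### 4.1. Lowering the truncation level.

The choice of $\lambda$ in the next proof adapts the closure argument of Hamkins [2].

4.1.1. **Proposition.** *Let $k \geq 0$ and suppose that $\mathrm{Aut}(X_\alpha)$ is $k$-truncated. Then there is an ordinal $\lambda > \alpha$ with $\Omega^k\mathrm{Aut}(X_\lambda) \simeq 1$.*

*Proof.* For $\beta \geq \alpha$, consider the pointed $0$-truncated object
$$A_\beta := \tau_{\leq 0}\,\Omega^kM(\alpha,\beta).$$
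These objects form a direct system. For $\beta \leq \gamma$, let $K_{\beta\gamma} \subset A_\beta$ be the fibre of $A_\beta \to A_\gamma$. For fixed $\beta$, these subobjects increase with $\gamma$. Since $A_\beta$ has only a set of subobjects, there is a least ordinal $h(\beta) > \beta$ such that $K_{\beta\gamma}$ is independent of $\gamma \geq h(\beta)$.

Choose an infinite regular cardinal $\kappa$ such that $\mathrm{Map}(X_\alpha,-)$ preserves $\kappa$-filtered colimits. Choose $\lambda > \alpha$ of cofinality $\kappa$ such that $h(\beta) < \lambda$ whenever $\alpha \leq \beta < \lambda$. Such a $\lambda$ is obtained as the supremum of an increasing $\kappa$-sequence in which each term exceeds all values of $h$ on ordinals up to any previous term.

By the choice of $\kappa$, we have $A_\lambda \simeq \operatorname{colim}_{\alpha \leq \beta<\lambda}A_\beta$. Since $K_{\beta,\lambda+1} = K_{\beta\lambda}$ for these $\beta$, we obtain
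$$K_{\lambda,\lambda+1} \simeq \operatorname*{colim}_{\alpha \leq \beta<\lambda} K_{\beta,\lambda+1} = \operatorname*{colim}_{\alpha \leq \beta<\lambda} K_{\beta\lambda} \simeq K_{\lambda\lambda} \simeq 1.$$

Now put $V = \Omega^k\mathrm{Aut}(X_\lambda)$, which is $0$-truncated by Corollary 3.2.2. Consider the composite
$$V \longrightarrow \Omega^kM(\alpha,\lambda) \longrightarrow A_\lambda \longrightarrow A_{\lambda+1}.$$
It factors through the map $V \to \Omega^kM(\lambda,\lambda+1)$, which is null by Lemma 2.2.4(i). Because $K_{\lambda,\lambda+1} \simeq 1$, the map $V \to A_\lambda$ is already null. So the first displayed map lands in the fibre $W$ of $\Omega^kM(\alpha,\lambda) \to A_\lambda$.

The subobject $W$ is the component of the base point, so $1 \to W$ is an effective epimorphism. Its pullback to $V$ is an effective epimorphism
$$\Omega^kR(\alpha,\lambda) \longrightarrow V.$$
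The domain is terminal by Corollary 3.2.2. Thus $V$ is both connected and $0$-truncated, and so $V \simeq 1$. □

4.1.2. **Theorem.** *The automorphism tower of a group object in an $\infty$-topos terminates if and only if the centre of some stage is $m$-truncated for some finite $m$.*

*Proof.* If the tower terminates at $\alpha$, then $\mathrm{Aut}(X_\alpha) \simeq 1$, so the centre of $G_\alpha$ is trivial.

Conversely, suppose that some $\mathrm{Aut}(X_\alpha)$ is $k$-truncated, with $k \geq 0$. If $k \geq 1$, Proposition 4.1.1 and 2.1.1(e) give a later stage $\lambda$ at which $\mathrm{Aut}(X_\lambda)$ is $(k-1)$-truncated. After $k$ such steps we reach a stage where it is $0$-truncated. One more application of Proposition 4.1.1, now with $k=0$, gives a stage $\lambda$ with $\mathrm{Aut}(X_\lambda) \simeq 1$. The tower terminates there. □

4.1.3. **Theorem.** *For every $n \geq 1$, the automorphism tower of any $n$-group in any $\infty$-topos terminates.*

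*Proof.* The object $X = BG$ is $n$-truncated. Hence so are $\mathrm{Map}(X,X)$ and its subobject $\mathrm{Aut}(X)$. The centre of $G$ is then $(n-1)$-truncated, and Theorem 4.1.2 applies. □

4.1.4. *Remark* (the untruncated case). Truncation is what allows a class in $\Omega^k\mathrm{Aut}(X_\lambda)$ to be detected on one earlier stage. Without it, our argument does not exclude non-trivial classes whose restrictions to all earlier stages are null. This is why the untruncated case is left open.

### 4.2. Bounds on the height.

We now take $\mathcal{X}$ to be the $\infty$-topos of spaces. For an infinite cardinal $\kappa$, say that a connected space has *size at most $\kappa$* if each of its homotopy groups has cardinality at most $\kappa$. Such a space is modelled by a Kan complex with at most $\kappa$ simplices.

For ordinary groups, part (i) below is the bound in [8], and we follow its use of Fodor's lemma.

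4.2.1. **Proposition.** *Let $X = BG$ have size at most $\kappa$.*

*(i) If $Z(G)$ is contractible, the height of the automorphism tower is less than $(2^\kappa)^+$.*

*(ii) If $Z(G)$ is truncated, the height is less than every strongly inaccessible cardinal $\theta > \kappa$.*

*Proof.* For (i), apply Corollary 3.2.2 with $k = 0$. Each $\mathrm{Aut}(X_\beta)$ is discrete and each $R(0,\beta)$ is contractible. Hence restriction gives an injection
$$\pi_0\mathrm{Aut}(X_\beta) \hookrightarrow [X_0,X_\beta] \tag{4.2.2}$$
into the set of unpointed homotopy classes. The map $X_\beta \to X_{\beta+1}$ is a covering with fibre $\pi_0\mathrm{Aut}(X_\beta)$.

Put $\theta = (2^\kappa)^+$. If $X_\beta$ has size at most $2^\kappa$, then $[X_0,X_\beta]$ has at most $(2^\kappa)^\kappa = 2^\kappa$ elements. By (4.2.2) and induction, both bounds hold for every $\beta < \theta$.

Suppose that the tower does not terminate below $\theta$. For each $\beta < \theta$ of cofinality $\kappa^+$, choose a self-equivalence $e_\beta$ of $X_\beta$ that is not homotopic to the identity. By the cofinality assumption, $e_\beta i_{0\beta}$ factors up to homotopy through a map $f_\beta \colon X_0 \to X_{r(\beta)}$ with $r(\beta) < \beta$.

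These ordinals $\beta$ form a stationary subset of $\theta$. By Fodor's lemma, $r$ is constant on a set of cardinality $\theta$. On that set there are at most $2^\kappa$ possibilities for the class of $f_\beta$. So there are $\beta < \gamma$ with $r(\beta) = r(\gamma)$ and $f_\beta \simeq f_\gamma$. Then
$$e_\gamma\, i_{0\gamma} \simeq i_{\beta\gamma}\, e_\beta\, i_{0\beta} \simeq i_{0\gamma},$$
where the second homotopy comes from Lemma 2.2.4(i). By (4.2.2), $e_\gamma$ is homotopic to the identity, which is a contradiction.

For (ii), inaccessibility ensures that every $X_\beta$ with $\beta < \theta$ has size less than $\theta$. Repeat the proof of Proposition 4.1.1 using only ordinals below $\theta$. Each set $A_\beta$ has fewer than $\theta$ elements, so the chain $(K_{\beta\gamma})_{\beta \leq \gamma<\theta}$ is constant from some $h(\beta) < \theta$ onwards. The regular cardinal in that proof, and hence $\lambda$, can also be chosen below $\theta$. The finitely many steps in the proof of Theorem 4.1.2 therefore all take place below $\theta$. □
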